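\documentclass[english,12pt,oneside]{amsproc}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Rg}{\mathbb{R}_{\geqslant 0}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\MG}{M_{\Gamma,\lambda}}
\newcommand{\QG}{Q_{\Gamma,\lambda}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}

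\begin{document}

\title{Spaces of isospectral Schr\"odinger operators on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Schr\"odinger operator on a graph is a real symmetric matrix whose
off-diagonal entries are negative on the edges and zero elsewhere. For every
connected graph we determine, up to homeomorphism, the space of such operators
with a fixed spectrum, provided that the gaps of the spectrum grow fast enough.
The answer is given by an explicit polyhedral complex built from subgraphs. For
a tree, the closure of this space is the torus orbit space of the manifold of
isospectral Hermitian matrices. For every tree on $n$ vertices we construct a
complex of $(n-1)!$ cubes which determines the equivariant homotopy type and the
integral homology of this manifold. A condition on the spectrum is necessary.
The isospectral space of a tree is a manifold for all simple spectra if and only
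if the tree has at most one branching vertex, and for a tree on seven vertices
the topology of the orbit space depends on the generic spectrum. We also find
the Betti numbers of the manifolds of isospectral arrow matrices of all sizes.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected simple graph $\Gamma=(V,E)$ with $n=m+1\ge2$ vertices and a
simple spectrum $\lambda=(\lambda_0<\lambda_1<\cdots<\lambda_m)$. Denote by
$\MG$ the space of Hermitian matrices $A=(a_{uv})_{u,v\in V}$ with spectrum
$\lambda$ whose off-diagonal entries vanish outside $E$. The torus of diagonal
unitary matrices acts on $\MG$ by conjugation. Let $\QG\subset\MG$ consist of
the real matrices with $a_{uv}\le0$ for $u\ne v$, and let $\QG^\circ\subset\QG$
be the subset where $a_{uv}<0$ for every edge. The elements of $\QG^\circ$ are
the discrete \emph{Schr\"odinger operators} on $\Gamma$, in the sense of
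\cite{CdV}, with spectrum $\lambda$. If $\Gamma$ is a tree, each torus orbit
meets $\QG$ exactly once, so $\QG$ is the orbit space of $\MG$.

These spaces have been understood one family of graphs at a time. For a path,
$\QG$ is a permutohedron, as proved by Tomei \cite{Tomei}; see \cite{MT} for a
recent extension to multiple eigenvalues. For the graphs of staircase matrices,
$\MG$ was described by Ayzenberg and Buchstaber \cite{ABhess}. For a cycle,
$\QG$ is a one-parameter family of tori found by van Moerbeke \cite{VanM}, and
the whole space $\MG$ was described by Ayzenberg \cite{Ay}. These results use
Toda flows. For a star, the homotopy type of $\QG$ was obtained from the
interlacing of eigenvalues in \cite{ABarrow}, where the homology of $\MG$ was
computed in the case of three rays.

Much less is known about a general graph. The face poset of the torus action is
described in \cite{ABcl}. Ayzenberg and Sorokin \cite{AS} proved that a
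diagonalizing Morse--Smale flow exists only for staircase matrices. The work on
inverse eigenvalue problems, such as \cite{SSP,LL}, asks which spectra occur and
does not address the topology of isospectral sets.

Here we describe the isospectral set of Schr\"odinger operators for all graphs
at once. The spectrum is assumed \emph{lacunary}: each of the numbers
$\lambda_j-\lambda_0$ exceeds the previous one by an explicit factor depending
only on $n$. We show that $\QG$ is then a smooth manifold with corners whose
type is independent of $\lambda$. Its interior is homeomorphic to an explicit
open part of a finite complex $\C(\Gamma)$, which is glued from products of
simplices according to the way subgraphs of $\Gamma$ are nested in each other.
This is Theorem \ref{thmMain}, proved in Sections \ref{secFloods} and
\ref{secTropical}.

For a tree this gives a description of the Hermitian manifold $\MG$ itself, see
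Theorem~\ref{thmTree}. Its equivariant homotopy type and its integral homology
are read from a cubical complex with one maximal cube for each ordering of the
edges. For the complete graph, $\QG$ has the homotopy type of an iterated bundle
of graphs, see Corollary \ref{corComplete}.

Ayzenberg and Buchstaber asked whether $\MG$ is always a smooth manifold whose
type is independent of the simple spectrum \cite[Section 2]{ABarrow}. They
proved this for stars, while cycles give singular examples \cite{Ay}. In Section
\ref{secSmooth} we settle the question for all trees: the answer is positive
exactly when at most one vertex has degree greater than two. We also exhibit a
tree with two smooth isospectral manifolds whose orbit spaces have different
Euler characteristics. Thus Theorems \ref{thmMain} and \ref{thmTree} become
false if ``lacunary'' is replaced by ``generic''.

In Section \ref{secBetti} we obtain a closed formula for the Betti numbers of
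$\MG$ for all stars. Work of Gal and Januszkiewicz on the homology of these
particular manifolds is announced in \cite{ABarrow}; we have not seen it. For
graphs with cycles our results concern $\QG$ only, and the topology of the
Hermitian space $\MG$ remains open in general.

Several ingredients are borrowed. The wells of Section \ref{secFloods} are the
cycles of the Freidlin--Wentzell theory of metastability, and Proposition
\ref{propForest} is a form of Wentzell's formula for the exponents of
eigenvalues; see \cite[Ch.~6]{FW} and \cite{CPY}. Formula \eqref{eqIntegral}
resembles the dual solutions in primal--dual algorithms for forests \cite{GW}.
Replacing a positive polynomial by its largest monomial is the idea of Viro's
patchworking, see \cite{Sturm}. Our polyhedron is the space of filtrations of a
graph with prescribed \emph{lengths} of persistence bars. The spaces in which
the whole barcode is prescribed were studied in \cite{LT,BL}.

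\section{Schr\"odinger operators and the complex of subgraphs}\label{secMain}

\begin{defin}
A simple spectrum $\lambda_0<\cdots<\lambda_m$ is \emph{lacunary} if
\[
\lambda_{j+1}-\lambda_0>n^{5n^3}(\lambda_j-\lambda_0),\qquad j=1,\ldots,m-1.
\]
\end{defin}

We make no attempt to optimize the constant. Lacunary spectra form an open
convex cone. A subset of a lacunary spectrum is lacunary, because the ratio
$(b-c)/(a-c)$ increases with $c$ for $c<a<b$.

\begin{con}\label{conComplex}
Subgraphs of $\Gamma$ are assumed nonempty, but need not be induced or spanning.
Two subgraphs \emph{meet} if they have a common vertex. The letter $V$ also
denotes the subgraph with all the vertices and no edges. Write $W\preceq W'$ if
\begin{enumerate}
\item every component of $W'$ contains a component of $W$, and
\item every component of $W$ which meets $W'$ is contained in $W'$.
\end{enumerate}
In this case $W$ has at least as many components as $W'$, and $W\subseteq W'$ if
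the two numbers are equal. We always have $V\preceq W\preceq\Gamma$. The
relation is not transitive.

Let $\C(\Gamma)$ be the set of families $(c_W)$ of nonnegative numbers, indexed
by the subgraphs $W\ne V$, with two properties:
\begin{itemize}
\item if $c_W>0$ and $c_{W'}>0$, then $W\preceq W'$ or $W'\preceq W$;
\item for each $j=1,\ldots,m$, the sum of $c_W$ over the subgraphs with $j$
components is $1$.
\end{itemize}
This is a subcomplex of a product of $m$ simplices. Let $\C^\circ(\Gamma)$ be
its open subset given by $c_\Gamma>0$. Moving the weight of connected subgraphs
to $\Gamma$ deforms both $\C(\Gamma)$ and $\C^\circ(\Gamma)$ onto the subcomplex
$\{c_\Gamma=1\}$, so they are homotopy equivalent.
\end{con}

For an edge $e=uv$, let $Q_e\subset\QG$ be the subset $\{a_{uv}=0\}$.

\begin{thm}\label{thmMain}
Let $\Gamma$ be any connected graph and $\lambda$ a lacunary spectrum. Then
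$\QG$ is a compact smooth $|E|$-dimensional manifold with corners, with boundary
$\bigcup_eQ_e$. Its diffeomorphism type is the same for all lacunary $\lambda$,
and there is a homeomorphism
\[
\QG^\circ\cong\C^\circ(\Gamma).
\]
In particular, $\QG$ is homotopy equivalent to $\C(\Gamma)$.
\end{thm}

\begin{ex}
If $\Gamma$ is a single edge $uv$, then $\C(\Gamma)$ is a path with the vertices
$u,\Gamma,v$. It corresponds to the half-circle of isospectral real
$2\times2$-matrices with $a_{uv}\le0$.
\end{ex}

Until Section \ref{secSmooth} we subtract a scalar matrix and assume
$\lambda_0=0$. We use the standard coordinates in which the characteristic
polynomial has positive coefficients.

\begin{con}\label{conRates}
A \emph{landscape} is a function $y\colon V\sqcup E\to\Ro$, considered up to an
additive constant. Let $H$ be the set of \emph{half-edges}, that is, of pairs
$(v,e)$ with $v\in e$. Put $y(v,e)=y(e)-y(v)$. This identifies the space of
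landscapes with a linear subspace $L\subseteq\Ro^H$. The \emph{rates} of $y$ are
the numbers $q_h=\exp(-y(h))$, $h\in H$. Let $\R\subseteq\Rg^H$ be the closure
of the set of rates of all landscapes. For $q\in\R$ define a symmetric matrix
$A(q)$ by
\[
a_{vv}=\sum_{e\ni v}q_{v,e},\qquad
a_{uv}=-\sqrt{q_{u,e}q_{v,e}}\quad\text{for }e=uv\in E,
\]
the other entries being zero. The map $y\mapsto A(q)$ is a diffeomorphism from
$L$ onto the space of Schr\"odinger operators with the lowest eigenvalue $0$.
Indeed, by the Perron--Frobenius theorem these are the operators with a positive
null vector $\psi$, and the inverse map is given by $\exp(-y(v))=\psi_v^2$,
$\exp(-y(uv))=-a_{uv}\psi_u\psi_v$.

Let $\Phi_k$ be the set of spanning forests of $\Gamma$ with $k$ edges and with
a root chosen in each of the $n-k$ trees. We regard $\varphi\in\Phi_k$ as a set
of $k$ half-edges: it contains $(v,e)$ if $e$ is the first edge on the way from
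$v$ to its root. Note that $|\Phi_k|\le n^n$. Put
$q^\varphi=\prod_{h\in\varphi}q_h$ and
$\pair{\varphi}{y}=\sum_{h\in\varphi}y(h)$. The matrix-tree theorem
\cite{Chaiken} gives
\begin{equation}\label{eqCharPoly}
\det(z+A(q))=\sum_{k=0}^mp_k(q)z^{n-k},\qquad
p_k(q)=\sum_{\varphi\in\Phi_k}q^\varphi .
\end{equation}
Let $X\subset\R$ be the compact set defined by the equations
$p_k(q)=e_k(\lambda_1,\ldots,\lambda_m)$, $k=1,\ldots,m$, where $e_k$ are the
elementary symmetric polynomials. The part of $X$ where all rates are positive
is identified with $\QG^\circ$.
\end{con}

\begin{lem}\label{lemTreeRates}
If $\Gamma$ is a tree, then $L=\Ro^H$, and $q\mapsto A(q)$ is a homeomorphism
$X\to\QG$. The subset $Q_e$ corresponds to the vanishing of one of the two rates
of $e$.
\end{lem}

\begin{proof}
We have $\dim L=2m=|H|$. Since $X$ is compact, it remains to prove bijectivity.
Take $A\in\QG$ and a vertex $o$ at which its null vector is nonzero. The
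submatrix $A'$ on $V\setminus\{o\}$ is positive definite. An equality $A=A(q)$
writes $A$ as a sum of positive semidefinite matrices of rank at most one, each
supported on its own edge. Gaussian elimination from the leaves towards $o$
shows that there is exactly one such expression in which the rates of all
half-edges directed towards $o$ are positive. Every expression has this
property, since the product of these rates equals $\det A'$.
\end{proof}

\section{Landscapes and floods}\label{secFloods}

In this section we decompose the space of landscapes into simplicial cones, on
which the functions $\min_{\varphi\in\Phi_k}\pair{\varphi}{y}$ are linear.

\begin{con}
Let $y$ be a landscape, $v\in V$, and $t\in\Ro$. Denote by $C_t(v)$ the
component of $v$ in the spanning subgraph formed by the edges $e$ with
$y(e)<y(v)+t$. We call $B=C_t(v)$ a \emph{$t$-well}, and $v$ its \emph{bottom},
if $y(v)\le y(u)$ for all vertices $u\in B$. In this case put $\beta(B)=y(v)$.
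Let $W_t(y)$ be the union of all $t$-wells.
\end{con}

\begin{lem}\label{lemNested}
Let $s\le t$. Every $t$-well contains an $s$-well. If an $s$-well meets a
$t$-well, it is contained in it. Hence the $t$-wells are the components of
$W_t(y)$, and $W_s(y)\preceq W_t(y)$.
\end{lem}

\begin{proof}
If $v$ is a bottom of $C_t(v)$, it is a bottom of $C_s(v)$. Suppose that the
wells $C_s(u)$ and $C_t(v)$, with bottoms $u$ and $v$, meet. If
$y(u)+s\le y(v)+t$, the first lies in the second. Otherwise $y(v)<y(u)$ and
$v\in C_s(u)$, which is impossible.
\end{proof}

Order the vertices by the values of $y$, breaking ties arbitrarily. Let $d(v)$
be the largest $t$ for which $v$ is the first vertex of $C_t(v)$, with
$d(v)=\infty$ for the first vertex of $\Gamma$. The $m$ finite values, listed as
$\ell_1\le\cdots\le\ell_m$, are called the \emph{lengths} of $y$. When $y$ is a
filtration of $\Gamma$, these are the lengths of its finite persistence bars in
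degree zero. The $t$-wells correspond to their first vertices, that is, to the
vertices with $d(v)\ge t$. So the number of $t$-wells is
\begin{equation}\label{eqNumberWells}
j(t)=1+\#\{k\mid\ell_k\ge t\},
\end{equation}
and the lengths do not depend on the way the ties were broken. Adding a constant
to the values of $y$ on all edges adds the same constant to all lengths.

\begin{defin}
A \emph{flood} is a family of subgraphs $(W_t)_{t>0}$ which is left-continuous
in $t$, changes finitely many times, equals $V$ for small $t$ and $\Gamma$ for
large $t$, and satisfies $W_s\preceq W_t$ for all $s<t$.
\end{defin}

For a subgraph $W$, let $x^W$ be the landscape equal to $0$ on the vertices and
edges of $W$ and to $1$ elsewhere. On half-edges we have $x^W(v,e)=1$ if
$v\in W$ and $e\notin W$, and $x^W(v,e)=0$ otherwise.

\begin{prop}\label{propFlood}
The map $y\mapsto(W_t(y))_{t>0}$ is a bijection from the landscapes with
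$\ell_1>0$ to the floods. Its inverse is given by
\begin{equation}\label{eqIntegral}
y=\int_0^\infty x^{W_t}\,dt .
\end{equation}
\end{prop}

\begin{proof}
Below, $\xi$ stands for a vertex or an edge, and $|\cdot|$ for the Lebesgue
measure. A \emph{rim edge} of a subgraph $B$ is an edge outside $B$ with an end
in $B$.

(1) Take a flood and define $y$ by \eqref{eqIntegral}, so that $y(\xi)$ is the
total time during which $\xi\notin W_s$. We show that $W_t(y)=W_t$.

Let $B$ be a component of $W_t$. Going back in time through nested components,
we find a vertex $v\in B$ lying in $W_s$ for all $s\le t$. For $s>t$, either
$B\subseteq W_s$ or $B$ does not meet $W_s$. Hence for $\xi\in B$
\begin{equation}\label{eqAbsent}
y(\xi)-y(v)=|\{0<s\le t\mid\xi\notin W_s\}|\in[0,t).
\end{equation}
A rim edge $e$ of $B$ lies in no $W_s$ with $s\le t$, and for $s>t$ the
inclusion $e\in W_s$ implies $v\in W_s$. Hence $y(e)\ge y(v)+t$. Thus
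$B=C_t(v)$ is a $t$-well.

Conversely, let $v$ be a bottom of a $t$-well, and suppose $v\notin W_t$. Let
$(s_0,s_1]$ be the first maximal interval on which $v\notin W_s$; then $s_0<t$.
Take $s'$ slightly greater than $s_1$. By the above, the component of $v$ in
$W_{s'}$ is a well $C_{s'}(v')$, and $y(v)=y(v')+s_1-s_0$ by \eqref{eqAbsent}.
Since $y(v')+s'<y(v)+t$, the subgraph $C_t(v)$ contains the lower vertex $v'$.
This contradiction shows that $v\in W_t$. So every $t$-well meets a component of
$W_t$, and coincides with it by Lemma \ref{lemNested}.

(2) Take a landscape with $\ell_1>0$. By Lemma \ref{lemNested}, $W_t=W_t(y)$ is
a flood. We claim that for every $t>0$, every $t$-well $B$, and every
$\xi\in B$,
\begin{equation}\label{eqClaim}
y(\xi)-\beta(B)=|\{0<s\le t\mid\xi\notin W_s\}| .
\end{equation}
For large $t$ this is \eqref{eqIntegral}. The claim is trivial while $W_t=V$,
and it persists while $W_t$ does not change. Suppose that it holds up to a
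moment $t$, and let $B$ be a well immediately after this moment. Then $B$ is a
component of the spanning subgraph $\{e\mid y(e)\le\beta(B)+t\}$. Call the
$s$-wells with $0<s\le t$ \emph{old}, and call an edge of $B$ \emph{new} if it
lies in no old well.

A new edge satisfies $y(e)=\beta(B)+t$, which is \eqref{eqClaim} for this edge.
Otherwise let $u$ be a lowest vertex in the component of $e$ in
$\{f\mid y(f)\le y(e)\}$. This component is the well $C_s(u)$ for $s$ slightly
greater than $y(e)-y(u)$, and it is old since $y(e)-y(u)\le y(e)-\beta(B)<t$.

Any other $\xi\in B$ lies in a maximal old well $K\subseteq B$. Let $s_K\le t$
be the last moment up to $t$ at which $K$ is a well. By maximality, $K$ does not
meet $W_s$ for $s_K<s\le t$. By the induction hypothesis, it suffices to prove
\[
\beta(K)+s_K=\beta(B)+t .
\]
If $K=B$, then $s_K=t$, because $B$ contains a $t$-well. Let $K\ne B$. Then $B$
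contains a rim edge of $K$, and every such edge is new. This gives
$\beta(K)+s_K\le\beta(B)+t$. Immediately after the moment $s_K$ the subgraph $K$
is no longer a well, so some rim edge $f$ of $K$ has $y(f)=\beta(K)+s_K$. By the
inequality just proved, $f\in B$. So $f$ is new, and the equality follows.
\end{proof}

\begin{cor}\label{corFiber}
The space $F(\Gamma)$ of landscapes with lengths $\ell_k=k$, $k=1,\ldots,m$, is
homeomorphic to $\C^\circ(\Gamma)$.
\end{cor}

\begin{proof}
By \eqref{eqNumberWells}, these landscapes correspond to the floods in which
$W_t$ has $n-k$ components for $t\in(k,k+1]$, $k<m$, and is connected for $t>m$.
Such a flood is determined by the times $t_W$ which it spends at the subgraphs
$W\ne V,\Gamma$, since these subgraphs must appear in the order of decreasing
number of components, and then in the order of inclusion. The possible vectors
$(t_W)$ form a finite union of closed convex polyhedra. The affine map
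$(t_W)\mapsto x^V+\sum t_Wx^W$ is injective on this union. It is therefore
proper, and is a homeomorphism onto $F(\Gamma)$.

Now put $c_W=t_W$ for disconnected $W$. For connected $W$, let $c_W$ be
proportional to $t_W$, where $t_\Gamma$ is set to be $1$, with the sum equal to
$1$. This identifies the space of vectors $(t_W)$ with $\C^\circ(\Gamma)$.
\end{proof}

\begin{prop}\label{propForest}
For every landscape $y$ and every $k$,
\[
\min_{\varphi\in\Phi_k}\pair{\varphi}{y}=\ell_1+\cdots+\ell_k .
\]
\end{prop}

\begin{proof}
Raising all edges by a constant, we may assume $\ell_1>0$. Let
$\varphi\in\Phi_k$. If a $t$-well contains no root, then $\varphi$ contains a
half-edge $(v,e)$ with $v$ in this well and $e$ outside it. There are $n-k$
roots, so by \eqref{eqNumberWells}
\begin{equation}\label{eqLowerBound}
\pair{\varphi}{x^{W_t}}\ge\max(0,j(t)-n+k)=\#\{i\le k\mid\ell_i\ge t\}.
\end{equation}
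Integration over $t$ gives $\pair{\varphi}{y}\ge\ell_1+\cdots+\ell_k$.

To attain equality, take as roots $n-k$ vertices with the largest values of
$d(v)$. For each $t$, either the roots lie in distinct $t$-wells, or each
$t$-well contains a root. So the number of rootless $t$-wells is the right side
of \eqref{eqLowerBound}. Any two wells are nested or do not meet. Go through all
wells in an order compatible with inclusion, ending with $\Gamma$. In each well,
add its edges to the forest as long as this creates no cycle and does not
connect two roots.

When a well $B$ has been processed, its connectivity implies the following. If
$B$ contains a root, each of its vertices is joined to a root inside $B$. If it
does not, the forest contains a spanning tree of $B$. So the final forest has no
half-edge leaving $B$ in the first case and exactly one in the second. Thus
\eqref{eqLowerBound} is an equality for all $t$.
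\end{proof}

\section{The isospectral equations and their tropical limit}\label{secTropical}

In this section we prove Theorem \ref{thmMain}. At the points $q\in\Rg^H$ where
all $p_k(q)$ are positive, put
\[
\sigma_k(q)=-\log p_k(q),\qquad
\theta_k(q)=-\log\max_{\varphi\in\Phi_k}q^\varphi .
\]
With $\Delta=n\log n$, we have $\sigma_k\le\theta_k\le\sigma_k+\Delta$. For the
rates of a landscape, $\theta_k=\ell_1+\cdots+\ell_k$ by Proposition
\ref{propForest}. Let $\Omega$ be the open subset of $\R$ where all $p_k$ are
positive and
\[
\theta_{k+1}-2\theta_k+\theta_{k-1}>4n^2\Delta,\qquad k=1,\ldots,m-1 .
\]
Call a forest $\varphi\in\Phi_j$ \emph{essential} at $q$ if
$q^\varphi\ge2n^{-4n}\exp(-\theta_j(q))$.

\begin{lem}\label{lemFrame}
On a neighborhood of $\Omega$ in $\Rg^H$ there are smooth maps
$\zeta_1,\ldots,\zeta_m$ with values in $L\cap[-2,2]^H$ such that
$\pair{\varphi}{\zeta_k(q)}=\delta_{jk}$ whenever $\varphi\in\Phi_j$ is
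essential at $q$.
\end{lem}

\begin{proof}
First let $q\in\Omega$ be the rates of a landscape $y$, so that
$\ell_{i+1}-\ell_i>4n^2\Delta$. Raising all edges by a constant does not change
the differences $\pair{\varphi}{y}-\theta_j$, so we may assume $\ell_1>0$. On
the interval $(\ell_i,\ell_{i+1}]$ the subgraph $W_t(y)$ grows, gaining an edge
at each change, so it takes at most $|E|+1\le n^2$ values. Hence the flood
spends time at least $4\Delta$ at some subgraph $W^i$ with $n-i$ components. Put
$x^i=x^{W^i}$ for $0<i<m$, and $x^0=x^V$, $x^m=x^{m+1}=0$.

Let $0<i<m$ and $|s|<4\Delta$. By Proposition \ref{propFlood}, the flood of
$y+sx^i$ is obtained from that of $y$ by changing the time spent at $W^i$ by
$s$. This keeps $\ell_1,\ldots,\ell_i$ and adds $s$ to the other lengths. Write
$a^+=\max(a,0)$. By Proposition \ref{propForest}, for $\varphi\in\Phi_j$ we have
\[
\pair{\varphi}{y}+s\pair{\varphi}{x^i}\ge\theta_j(q)+s(j-i)^+
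\quad\text{for all }|s|<4\Delta .
\]
The number $\pair{\varphi}{x^i}$ is an integer. So if
$\pair{\varphi}{y}<\theta_j(q)+4\Delta$, then $\pair{\varphi}{x^i}=(j-i)^+$.
This equality is trivial for $i=0,m,m+1$. Taking second differences, we see that
the vectors $\zeta_k=x^{k-1}-2x^k+x^{k+1}$ satisfy
\begin{equation}\label{eqFramePoint}
\pair{\varphi}{\zeta_k}\ne\delta_{jk}\ \Longrightarrow\
q^\varphi\le n^{-4n}\exp(-\theta_j(q)),\qquad\varphi\in\Phi_j .
\end{equation}

Only finitely many tuples $(\zeta_k)$ arise in this way, and the rates of
landscapes are dense in $\Omega$. By passing to a limit, every $q\in\Omega$
satisfies \eqref{eqFramePoint} for one of these tuples. Owing to the factor $2$
in the definition of an essential forest, this constant tuple has the required
property in a neighborhood of $q$. The property is preserved by convex
combinations, so a partition of unity finishes the proof.
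\end{proof}

We regard $\zeta_k$ as the vector field
$-\sum_h\zeta_k(q)(h)\,q_h\,\partial/\partial q_h$. The flow of any linear
combination of these fields multiplies $q$ by elements of $\exp L$. So it
preserves $\R$ and each subset $\{q_h=0\}$. The derivative of $-\log q^\varphi$
along $\zeta_k$ is $\pair{\varphi}{\zeta_k}$. Locally, $\theta_j$ is the minimum
of these functions over essential forests. Hence, although $\theta_j$ is not
smooth,
\begin{equation}\label{eqThetaSpeed}
\theta_j\text{ has derivative }b_j\text{ along the trajectories of }
\sum\nolimits_kb_k\zeta_k .
\end{equation}
Further, $d\sigma_j(\zeta_k)=\sum_\varphi\pair{\varphi}{\zeta_k}q^\varphi/p_j$.
The inessential forests have total weight at most $2n^{-3n}$ in this average,
and $|\pair{\varphi}{\zeta_k}-\delta_{jk}|\le2n$. Therefore
\begin{equation}\label{eqSigmaSpeed}
\sum_{k=1}^m|d\sigma_j(\zeta_k)-\delta_{jk}|\le4n^{2-3n}\le\frac14,
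\qquad j=1,\ldots,m.
\end{equation}

\begin{prop}\label{propTropical}
Let $\lambda$ be lacunary. Then $X\subset\Omega$, and $X$ is homeomorphic to
\[
\widehat F=\{q\in\R\mid\theta_k(q)=1+2+\cdots+k,\ k=1,\ldots,m\}
\]
by a homeomorphism which preserves the set of vanishing coordinates of each
point.
\end{prop}

\begin{proof}
Let $\gamma_k=-\log e_k(\lambda_1,\ldots,\lambda_m)$, so that $X$ is given by
$\sigma_k=\gamma_k$. The ratio of $e_k$ to the product of the $k$ largest
eigenvalues lies between $1$ and $n^n$. Hence
$\gamma_{k+1}-2\gamma_k+\gamma_{k-1}>5n^2\Delta-2\Delta$. It follows that every
$q\in\R$ with $\gamma_k\le\theta_k(q)\le\gamma_k+\Delta$ for all $k$ lies in
$\Omega$. In particular, $X\subset\Omega$.

We replace the equations one at a time. For $k=0,\ldots,m$ let
\[
X_k=\{q\in\R\mid\theta_j=\gamma_j\text{ for }j\le k,\quad
\sigma_j=\gamma_j\text{ for }j>k\},
\]
so $X_0=X$. Both $X_{k-1}$ and $X_k$ lie in the compact subset
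\[
N_k=\{q\in\R\mid\theta_j=\gamma_j\text{ for }j<k,\quad
\gamma_k\le\theta_k\le\gamma_k+\Delta,\quad
\sigma_j=\gamma_j\text{ for }j>k\}
\]
of $\Omega$. By \eqref{eqSigmaSpeed} there is a unique smooth field
$Y=\zeta_k+\sum_{i>k}b_i\zeta_i$ with $d\sigma_j(Y)=0$ for all $j>k$, and it
satisfies $|b_i|\le1/4$ and $d\sigma_k(Y)\ge3/4$. By \eqref{eqThetaSpeed}, its
flow preserves $\theta_j$ for $j<k$ and increases $\theta_k$ with unit speed. So
the flow identifies $N_k$ with $X_k\times[0,\Delta]$. On each trajectory,
$\sigma_k$ increases strictly from a value at most $\gamma_k$ to a value at
least $\gamma_k$. Thus the projection $X_{k-1}\to X_k$ is a continuous bijection
of compact spaces, hence a homeomorphism.

Finally, put $\gamma'_k=5n^2\Delta\,(1+\cdots+k)$. The time-one flow of
$\sum_k(\gamma'_k-\gamma_k)\zeta_k$ takes $X_m$ onto the set
$\{q\in\R\mid\theta=\gamma'\}$. The trajectories stay in a compact part of
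$\Omega$, since the inequalities defining $\Omega$ are linear in $\theta$.
Raising all coordinates to the power $1/(5n^2\Delta)$ takes the last set onto
$\widehat F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
The part of $\widehat F$ where all rates are positive is $F(\Gamma)$. So
Proposition \ref{propTropical} and Corollary \ref{corFiber} give
$\QG^\circ\cong\C^\circ(\Gamma)$.

By \eqref{eqSigmaSpeed}, the map $(\sigma_1,\ldots,\sigma_m)\colon L\to\Ro^m$ is
a submersion at the points of $\QG^\circ$. Allowing also the addition of scalar
matrices, we see that the map sending a Schr\"odinger operator to its spectrum
is a submersion wherever the spectrum is lacunary. Now consider this map on the
closed cone $\Ro^V\times\Rg^E$ of matrices with nonpositive entries on the
edges. An open face of the cone is the product of the spaces of Schr\"odinger
operators on the components of a spanning subgraph. Subsets of a lacunary
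spectrum are lacunary. Hence, over the convex set of lacunary spectra, the map
is proper and is a submersion on each open face. The remaining assertions follow
from Ehresmann's theorem for manifolds with corners.
\end{proof}

\section{The cubical complex of a tree}\label{secTrees}

\begin{con}\label{conHistories}
A \emph{history} on the set $V$ is a sequence $\tau=(\tau_0,\ldots,\tau_m)$ of
families of disjoint subsets of $V$. The family $\tau_0$ consists of all
one-element subsets, and $\tau_k$ is obtained from $\tau_{k-1}$ either by
deleting one set or by uniting two sets. Thus $\tau_k$ consists of $n-k$ sets.
Write $\tau\le\tau'$ if, for every $k$, each set of $\tau'_k$ contains a set of
$\tau_k$.

The histories $\tau\le\tau'$ are constructed step by step. When $\tau'$ deletes
a set, $\tau$ must delete the corresponding set. When $\tau'$ unites two sets,
$\tau$ may unite the corresponding sets or delete either of them. So these
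histories form the face poset of a cube, whose dimension is the number of unions
in $\tau'$. Hence all histories form the face poset of a cubical complex $Z_n$.

Let $\Gamma$ be a tree. An ordering of its edges gives a history in which
$\tau_k$ is the partition of $V$ into the components of the forest formed by the
first $k$ edges. Let $Z(\Gamma)\subseteq Z_n$ be the union of the resulting $m!$
cubes of dimension $m$. For $e\in E$, let $Z_e\subset Z(\Gamma)$ be the
subcomplex of the histories in which no set meets both components of
$\Gamma-e$.
\end{con}

Given a compact polyhedron $P$ with subpolyhedra $P_e$, $e\in E$, put
\[
\mathcal M(P)=(P\times T^E)/\!\sim,
\]
where $T^E=(S^1)^E$, and $(x,t)\sim(x,t')$ if $t_e=t'_e$ for all $e$ such that
$x\notin P_e$. For a tree, the effective torus acting on $\MG$ is $T^E$, which
rotates the edge entries independently. Hence $\MG=\mathcal M(\QG)$.

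Give $T^E$ the product cell structure, with one cell for each $S\subseteq E$ and
zero differential. The cells of $\mathcal M(P)$ are the pairs consisting of such
$S$ and a cell of $P$ outside $\bigcup_{e\in S}P_e$. So the cellular chain
complex splits, and
\begin{equation}\label{eqSplitting}
H_i(\mathcal M(P);\Zo)\cong\bigoplus_{S\subseteq E}
H_{i-|S|}\Big(P,\bigcup_{e\in S}P_e;\Zo\Big).
\end{equation}
This is the torus version of a formula of Davis \cite{Davis}.

\begin{thm}\label{thmTree}
Let $\Gamma$ be any tree and $\lambda$ a lacunary spectrum. Then $\MG$ is a
smooth $2m$-manifold whose equivariant diffeomorphism type is independent of
$\lambda$. Moreover:
\begin{enumerate}
\item $\MG$ is equivariantly homeomorphic to $\mathcal M(P)$, where
\[
P=\{y\in F(\Gamma)\mid y(h)\le n^2\text{ for all }h\in H\},
\]
and $P_e$ is the subset where $y(h)=n^2$ for a half-edge $h$ of $e$.
\item $\MG$ is equivariantly homotopy equivalent to $\mathcal M(Z(\Gamma))$, and
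\[
H_i(\MG;\Zo)\cong\bigoplus_{S\subseteq E}
H_{i-|S|}\Big(Z(\Gamma),\bigcup_{e\in S}Z_e;\Zo\Big).
\]
\end{enumerate}
\end{thm}

For the proof we relate floods to histories. This can be done for any graph.

\begin{con}\label{conCarry}
A subgraph \emph{carries} $\tau_k$ if it has $n-k$ components, each containing a
set of $\tau_k$. A \emph{realization} of $\tau$ is a sequence of subgraphs
$W^0,\ldots,W^m$ such that $W^k$ carries $\tau_k$, and $W^j\preceq W^k$ for all
$j<k$.

Let $y\in F(\Gamma)$, with the flood $W_t$. Let $U_k$ be the set of vertices
lying in $W_t$ for all $t\le k+1$. For $t\in(k,k+1]$ the components of $W_t$ cut
$U_k$ into $n-k$ nonempty sets. These sets do not depend on $t$, because the
components only grow on this interval. Denote their family by $\tau_k(y)$. Each
set of $\tau_k(y)$ is a union of sets of $\tau_{k-1}(y)$, so $\tau(y)$ is a
history. We have $\tau(y)\ge\tau$ if and only if $W_t$ carries $\tau_k$ for all
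$k$ and all $t\in(k,k+1]$. Hence
\[
F_\tau=\{y\in F(\Gamma)\mid\tau(y)\ge\tau\}
\]
is a closed subpolyhedron, given by the vanishing of some of the times $t_W$.
\end{con}

\begin{lem}\label{lemRealization}
Let $\Gamma$ be a tree. A history $\tau$ has a realization if and only if
$\tau\in Z(\Gamma)$. In this case it has a least realization
$W_\tau^0,\ldots,W_\tau^m$, contained termwise in all the others. If
$\tau\in Z_e$, then no $W_\tau^k$ contains $e$.
\end{lem}

\begin{proof}
The spanning forests given by an ordering of edges realize every face of the
corresponding cube. Conversely, let $(W^k)$ realize $\tau$. We construct
spanning forests $\Gamma=G^m\supset\cdots\supset G^0$ such that $G^k$ contains
all $W^j$ with $j\le k$, and each component of $G^k$ contains exactly one
component of $W^k$. Given $G^k$, each of its components contains a component of
$W^{k-1}$, so exactly one contains two, say $B$ and $B'$. Let $e$ be the edge by
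which the path from $B$ to $B'$ leaves $B$. It lies in no $W^j$ with $j\le k-1$,
since a component of $W^j$ meeting $B$ lies in $B$. Put $G^{k-1}=G^k-e$. We
obtain an ordering of edges whose cube contains $\tau$.

Given two realizations and a set $I\in\tau_k$, intersect the components
containing $I$ in their $k$-th terms. The result is a subtree. These subtrees
form a realization: if two of them meet, then the components meet and are nested
in both realizations. So a least realization exists. If $\tau\in Z_e$, we may
likewise intersect the component containing $I$ with the component of
$\Gamma-e$ containing $I$. This gives a realization avoiding $e$.
\end{proof}

For a tree, we regard landscapes as arbitrary functions on half-edges. Split the
integral \eqref{eqIntegral} for $y\in F(\Gamma)$ as
\begin{equation}\label{eqPC}
y=1+p+c,\qquad p=\int_1^mx^{W_t}dt,\qquad c=\int_m^\infty x^{W_t}dt .
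\end{equation}
Here $0\le p\le m-1$. Both $p$ and $c$ are linear in the times $t_W$, so they
depend continuously on $y$. We call $(W_t)_{t\le m}$ the \emph{initial part} of
the flood. A half-edge $(v,e)$ \emph{points away} from a subtree $B$ if
$e\notin B$ and $v$ is the end of $e$ nearer to $B$.

\begin{lem}\label{lemLastStage}
Let $\Gamma$ be a tree. Fix an initial part, and a subtree $B$ such that
$W_t\preceq B$ for all $t\le m$. Consider the continuations of the initial part
to floods with connected $W_t\supseteq B$ for $t>m$. The functions $c$ which
they give in \eqref{eqPC} are exactly the nonnegative functions supported on the
half-edges which point away from $B$ and whose edges lie in no $W_t$, $t\le m$.
\end{lem}

\begin{proof}
Suppose $v\in W_t$ and $e\notin W_t$ for some $t>m$. Then $(v,e)$ points away
from $B$, and $e\notin W_s$ for $s\le m$ because $W_s\preceq W_t$.

Conversely, given $c$, let $W_t$ for $t>m$ be the union of $B$ and all edges $e$
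for which the sum of $c$ along the path from $B$ up to and including $e$ is less
than $t-m$. These are increasing subtrees, and their integral is $c$. Let $K$ be
a component of $W_s$, $s\le m$, which meets $W_t$. If $K$ meets $B$, it lies in
$B$. Otherwise $W_t$ contains the vertex of $K$ nearest to $B$, and hence all of
$K$, since $c$ vanishes on the edges of $K$. Thus $W_s\preceq W_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTree}]
Each Hermitian matrix on a tree is conjugate under the torus to a matrix with
nonpositive off-diagonal entries. So the proof of Theorem \ref{thmMain} shows
that the spectrum is a proper invariant submersion over the set of lacunary
spectra. This proves the first assertion.

(1) By Lemma \ref{lemTreeRates} and Proposition \ref{propTropical},
$\QG\cong\widehat F$. In the coordinates $y(h)=-\log q_h$ we have
$\widehat F\subset[1,\infty]^H$, since $\theta_1=1$. A forest containing a
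half-edge with $y(h)\ge n^2-1$ has weight greater than $1+\cdots+m$. So
membership in $\widehat F$ is not affected by moving coordinates within
$[n^2-1,\infty]$. Apply to each coordinate a homeomorphism
$[1,\infty]\to[1,n^2]$ which is the identity on $[1,n^2-1]$. It takes
$\widehat F$ onto $P$ and $Q_e$ onto $P_e$.

(2) For $J\subseteq E$ put $P_J=\bigcap_{e\in J}P_e$ and
$Z_J=\bigcap_{e\in J}Z_e$, with $P_\varnothing=P$ and
$Z_\varnothing=Z(\Gamma)$. For $y\in F(\Gamma)$, let $B(y)$ be the value of
$W_t$ immediately after the moment $m$. If $y\in P_J$, then $c$ is positive on a
half-edge of each $e\in J$. By Lemma \ref{lemLastStage}, neither $B(y)$ nor any
$W_t$ with $t\le m$ contains $e$. Together with Lemma \ref{lemRealization} this
gives $\tau(y)\in Z_J$.

We claim that $P_J\cap F_\tau$ is nonempty and contractible for every
$\tau\in Z_J$. The truncation $y\mapsto\min(y,n^2)$ only decreases some values
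of $c$, keeping them positive. So it maps $F_\tau$ into $P\cap F_\tau$ by Lemma
\ref{lemLastStage}. Define a function $c^J$ as follows: for each $e\in J$ it
equals $n^2$ on the half-edge of $e$ which points away from $W_\tau^m$, and it
vanishes elsewhere. Put $W_{\tau,t}=W_\tau^k$ for $t\in(k,k+1]$. By Lemma
\ref{lemLastStage} with $B=W_\tau^m$, the landscape
\[
y_{\tau,J}=1+\int_1^mx^{W_{\tau,t}}dt+c^J
\]
lies in $F_\tau$, and its truncation lies in $P_J\cap F_\tau$.

Now deform $y\in P_J\cap F_\tau$ in two steps. First move $c$ linearly to $c^J$;
note that the support of $c^J$ lies in that of $c$. Then, as $s$ goes from $1$
to $m$, replace $W_t$ by $W_{\tau,t}$ for all $t\le s$. Any choice of one
subgraph $W_t$ from each interval $(k,k+1]$ realizes $\tau$. Hence each
component of $W_t$ contains exactly one component of $W_{\tau,t}$. It follows
that $W_{\tau,t}\preceq W_{t'}$ for $t<t'$, and $W_{\tau,t}\preceq B(y)$. So by
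Lemma \ref{lemLastStage} with $B=B(y)$, both steps take place in $F_\tau$. They
are continuous in $y$ and end at $y_{\tau,J}$. The values on the support of
$c^J$ remain at least $n^2$. After truncation we get a contraction of
$P_J\cap F_\tau$, and the claim is proved.

Triangulate $P$ so that all $P_e$ and all $P\cap F_\tau$ are subcomplexes. Then
$\tau(y)$ is constant on open simplices, and it defines an order-reversing map
from the face poset of $P$ to that of $Z(\Gamma)$. Quillen's fiber lemma
\cite[Prop.~1.6]{Quillen} says that such a map is a homotopy equivalence if the
preimage of each set $\{\tau'\mid\tau'\ge\tau\}$ is contractible. By the claim,
we get a map $P\to Z(\Gamma)$ which restricts to a homotopy equivalence
$P_J\to Z_J$ for every $J$. By descending induction on $J$ and the homotopy
extension property, its homotopy inverse and both homotopies can be chosen to
respect all these subcomplexes. Hence $\mathcal M(P)\to\mathcal M(Z(\Gamma))$ is
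an equivariant homotopy equivalence. The formula for homology is
\eqref{eqSplitting}.
\end{proof}

The same argument applies to the complete graph $K_n$.

\begin{cor}\label{corComplete}
For lacunary $\lambda$, the space $Q_{K_n,\lambda}$ of all symmetric matrices
with spectrum $\lambda$ and nonpositive off-diagonal entries is homotopy
equivalent to $Z_n$. It is aspherical, and its fundamental group is an iterated
extension of free groups of ranks $\binom{j-1}{2}$, $j=3,\ldots,n$.
\end{cor}

\begin{proof}
Let $F'\subset F(K_n)$ be the compact deformation retract formed by the floods
with $W_t=K_n$ for $t>m$. For any history $\tau$, the complete graphs on the
sets of $\tau_k$, $k<m$, define a point of $F'\cap F_\tau$. We contract
$F'\cap F_\tau$ to this point. As $s$ goes from $m$ down to $1$, replace each
component of $W_t$, $t>s$, by the complete graph on its vertices. Then, as $s$
goes from $1$ to $m$, replace $W_t$ for $t\le s$ by the union of the complete
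graphs on the sets of $\tau_k$, where $t\in(k,k+1]$. Both operations preserve
the relations $\preceq$. Quillen's lemma gives $F'\simeq Z_n$.

The first step of a history is a vertex or an edge of $K_n$, and the rest is a
history on $n-1$ objects. So $Z_n$ maps to the graph $K_n$, and over each closed
edge it is the product of this edge and $Z_{n-1}$. Thus $Z_n\to K_n$ is a bundle
with fiber $Z_{n-1}$, and induction completes the proof.
\end{proof}

\section{Smoothness and dependence on the spectrum}\label{secSmooth}

From now on $\lambda$ is an arbitrary simple spectrum. A tree is called a
\emph{spider} if at most one of its vertices has degree greater than two. For
$n\ge6$, let $D_n$ be the tree obtained from a path on $n-4$ vertices by
attaching two leaves to each end.

\begin{thm}\label{thmSpider}
If $\Gamma$ is a spider, then $\MG$ is a smooth manifold for every simple
$\lambda$, and its equivariant diffeomorphism type is independent of $\lambda$.
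In particular, Theorem \ref{thmTree} holds for all simple spectra. If $\Gamma$
is any other tree, then for some simple $\lambda$ the space $\MG$ is not a
rational homology manifold.
\end{thm}

\begin{thm}\label{thmWall}
Let $n\ge7$ be odd. There are two open sets of simple spectra over which
$M_{D_n,\lambda}$ is a smooth manifold, and for which the Euler characteristics
of the orbit spaces differ by $4$.
\end{thm}

Call $A\in\QG$ \emph{regular} if the spectrum is a submersion at $A$ on the open
face of the cone $\Ro^V\times\Rg^E$ containing $A$. For a simple spectrum this
is the strong spectral property of \cite{SSP}. The trees on which all matrices
have this property, multiple eigenvalues being allowed, were found in
\cite{LOS}.

\begin{lem}\label{lemSpider}
A Schr\"odinger operator with a simple spectrum on a spider is regular.
\end{lem}

\begin{proof}
Let $u_k$ be the unit eigenvectors of $A$. The differentials of the eigenvalues
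are $u_k^\top(dA)u_k$. A linear relation between them gives a matrix
$Y=\sum x_ku_ku_k^\top$ which commutes with $A$ and vanishes on the diagonal and
on the edges. We must show that all $x_k$ are zero.

Number the center by $0$ and the vertices of one leg by $1,\ldots,r$. We prove
that $Y_{ij}=0$ for $0\le i\le j\le r$ by induction on $j-i$. Suppose this is
known for $j-i\le d$, where $d\ge1$. For $i\ge1$ and $j=i+d$, the equation
$(AY)_{ij}=(YA)_{ij}$ reads $a_{i,i-1}Y_{i-1,j}=Y_{i,j+1}a_{j+1,j}$, with zero
right side if $j=r$. Descending from $j=r$, we get the statement for $d+1$.

This holds for every leg, so the row of $Y$ at the center vanishes. Hence
$u_k(0)=0$ whenever $x_k\ne0$. The nonzero restrictions of these $u_k$ to a leg
are eigenvectors of the matrix of this leg with distinct eigenvalues, so they
are orthogonal. Since $Y$ vanishes on the leg, there are no nonzero
restrictions. So $x_k\ne0$ would imply $u_k=0$.
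\end{proof}

After deleting any nonempty set of edges from $D_n$, all components are spiders.
So the non-regular points of $Q_{D_n,\lambda}$ lie in $Q^\circ_{D_n,\lambda}$.
We now find them. Let $N=n-2$. For two eigenvalues $\mu\ne\nu$, denote the other
ones by $z_1<\cdots<z_N$, and put
\[
f(z)=\prod_{k=1}^N(z-z_k),\qquad
\kappa_k=\frac{(z_k-\mu)(z_k-\nu)}{f'(z_k)^2}.
\]
If $\mu$ and $\nu$ are consecutive eigenvalues, all $\kappa_k$ are positive, and
we put
\[
g(\mu,\nu)=\sum_{k=1}^N\sign(z_k-\mu)\sqrt{\kappa_k}.
\]

\begin{lem}\label{lemCritical}
The non-regular points of $Q_{D_n,\lambda}$ correspond bijectively to the
ordered pairs $(\mu,\nu)$ of consecutive eigenvalues with $g(\mu,\nu)=0$. Near
such a point, $Q_{D_n,\lambda}$ is homeomorphic to the zero set of a
nondegenerate quadratic form in $n$ variables, with at least two squares of each
sign.
\end{lem}

\begin{proof}
Let the two leaves at the left end have diagonal entries $x,x'$ and squared edge
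entries $b,b'>0$. Replace these four coordinates by
\[
w_1=b+b',\qquad\alpha_1=\frac{bx+b'x'}{b+b'},\qquad\delta=x-x',\qquad
\xi=\frac{b'-b}{b+b'},
\]
and put $\alpha_0=\alpha_1+\xi\delta$, $w_0=(1-\xi^2)\delta^2/4$. Then
\[
(z-x)(z-x')=(z-\alpha_0)(z-\alpha_1)-w_0,\qquad
b(z-x')+b'(z-x)=w_1(z-\alpha_0).
\]
So the two leaves can be replaced by a path of two vertices without changing the
characteristic polynomial. Do the same at the right end, with coordinates
$\delta',\xi'$. Then $A$ has the spectrum of a tridiagonal matrix with the
diagonal $\alpha_0,\ldots,\alpha_{N+1}$ and the squared off-diagonal entries
$w_0,\ldots,w_N$.

The map $(\delta,\xi)\mapsto(\alpha_0-\alpha_1,w_0)$ has Jacobian $-\delta^2/2$.
At $\delta=0$ we have $w_0=0$, $dw_0=0$, and
$d\alpha_0=d\alpha_1+\xi\,d\delta$. Call the left end \emph{symmetric} if
$\delta=\xi=0$, and similarly for the right end. Delete the first row and column
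of the tridiagonal matrix if $w_0=0$, and the last ones if $w_N=0$. We get an
irreducible matrix $J$. To first order, the entries of $J$ and the deleted
diagonal entries vary freely, except that at a symmetric end the deleted entry
stays equal to the adjacent diagonal entry of $J$. Hence $A$ is regular if and
only if the diagonal entries of $J$ at the symmetric ends have independent
differentials on the isospectral manifold of $J$.

The squares $r_k$ of the first coordinates of the unit eigenvectors of $J$
identify this manifold with an open simplex \cite{Moser}. The first diagonal
entry is a nonconstant linear function on the simplex, so it has no critical
points. By symmetry the same holds for the last entry. So both ends of a
non-regular matrix are symmetric. Then $\mu=\alpha_1$ and $\nu=\alpha_N$ are
eigenvalues of $A$, and $J$ has the spectrum $z_1,\ldots,z_N$.

The corner entry of $(z-J)^{-1}$ is a constant multiple of $1/f(z)$. Hence the
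squares of the last coordinates of the eigenvectors are proportional to
$1/(r_kf'(z_k)^2)$. In the homogeneous coordinates $\rho_k=(z_k-\mu)r_k$, the
functions $\alpha_1-\mu$ and $\alpha_N-\nu$ are therefore equal, up to positive
factors, to
\[
h_1=\sum\rho_k,\qquad h_2=\sum\kappa_k/\rho_k .
\]
Their differentials are dependent exactly when $\kappa_k/\rho_k^2$ does not
depend on $k$. We have $\kappa_1>0$, since the diagonal entries of $J$ exceed
$z_1$. So this happens exactly when $\mu,\nu$ are consecutive and, after
scaling, $\rho_k=\sign(z_k-\mu)\sqrt{\kappa_k}$. At this point
$h_1=h_2=g(\mu,\nu)$. This proves the first assertion.

At such a point $d(h_1+h_2)=0$, and the Hessian of $h_1+h_2$ is the
nondegenerate form $2\sum d\rho_k^2/\rho_k$. The vector $\rho$ is isotropic for
this form, and its orthogonal complement is $\ker dh_1$. So the form is
nondegenerate on the $(N-2)$-dimensional space $\ker dh_1/\Ro\rho$.

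For nearby matrices, let $J$ be the block with the indices $1,\ldots,N$. The
eigenvalues of $A$ differ from $\alpha_0$, $\alpha_{N+1}$, and the eigenvalues
of $J$ by functions in the ideal generated by $\delta^2$ and $\delta'^2$. Use
the $N$ equations prescribing $z_1,\ldots,z_N$ to eliminate the spectrum of $J$.
Modulo this ideal, the two remaining equations are
\begin{equation}\label{eqLocal}
h_1+\omega\,\xi\delta=0,\qquad h_2+\omega'\xi'\delta'=0,
\end{equation}
with positive functions $\omega,\omega'$. The first defines a smooth
$n$-manifold. On it, the sum of the two left sides has a critical point. Its
Hessian is the direct sum of the form above and a form of signature $(2,2)$ in
$\xi,\delta,\xi',\delta'$; the terms from the ideal do not change this
signature. It remains to apply the Morse lemma.
\end{proof}

\begin{con}\label{conWall}
For $z_1<\cdots<z_N$, $N\ge4$, let $a_*$ be the mean of the $z_k$ with the
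weights $1/|f'(z_k)|$. Since $\sum1/f'(z_k)=\sum z_k/f'(z_k)=0$, it is also the
weighted mean of $z_2,z_4,\ldots$ alone. Taking $z_1$ close to $z_2$, we get
$z_2<a_*<z_3$. Fix such $z_k$, and consider the spectra
\[
\lambda(a)=\{z_1,\ldots,z_N,\,a-\eta,\,a+\eta\}.
\]
For $\eta=0$ the function $g(a-\eta,a+\eta)$ equals $\sum(z_k-a)/|f'(z_k)|$, and
it has a simple zero at $a_*$. So for small $\eta>0$ it has a simple zero
$a_\eta$ close to $a_*$.
\end{con}

\begin{proof}[Proof of Theorem \ref{thmSpider}]
Subtrees of a spider are spiders, so all points of $\QG$ are regular by Lemma
\ref{lemSpider}. The first part follows from Ehresmann's theorem.

Any other tree contains some $D_l$ as an induced subtree. By Lemma
\ref{lemCritical} and Construction \ref{conWall}, for some simple spectrum
$\lambda'$ the space $Q^\circ_{D_l,\lambda'}$ contains an open cone over
$S^i\times S^j$ with $i,j\ge1$. Over this cone, $M_{D_l,\lambda'}$ is the
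product of the cone and a torus, so it is not a rational homology manifold.
Extend $\lambda'$ to a simple spectrum $\lambda$ of size $n$. Then
$M_{D_l,\lambda'}$ is an open and closed part of the subset of $\MG$ fixed by
the coordinate subtorus of the vertices outside $D_l$. By the Conner--Floyd
theorem, the components of the fixed set of a torus acting on a rational
homology manifold are rational homology manifolds \cite[Ch.~V]{Borel}. So $\MG$
is not one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmWall}]
We first check that, for small $\eta$, the function $g$ does not vanish on the
other consecutive pairs of $\lambda(a_\eta)$. If a pair contains neither of the
numbers $a_\eta\pm\eta$, these numbers give two terms of the same sign which
tend to infinity as $\eta\to0$, while the other terms stay bounded. For the pair
$(a_\eta+\eta,z_3)$, the limit of $g$ is
\[
\sum_{k=1}^N\frac{z_k-a_*}{|f'(z_k)|}\,
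\left|\frac{z_k-z_3}{z_k-a_*}\right|^{3/2}.
\]
The first factors add up to zero. The second factor is greater than $1$ where
the first is negative, and less than $1$ where it is positive. So the limit is
negative. In the same way it is positive for the pair $(z_2,a_\eta-\eta)$.

Thus for $a$ near $a_\eta$ all points of $Q_{D_n,\lambda(a)}$ are regular,
except for two points at $a=a_\eta$. These two are exchanged by a reflection of
the tree. At each of them, in the coordinates $\rho_k$, the derivative in $a$ of
the sum of the left sides of \eqref{eqLocal} is
$\sum\partial_a\kappa_k/\rho_k=2\,\partial_ag\ne0$. Hence the union of the
spaces $Q_{D_n,\lambda(a)}$ is an $n$-manifold with corners, on which $a$ is a
proper Morse function. It has two interior critical points, of the same index
$i$, and none on the faces. Since $n$ is odd, each of them changes the Euler
characteristic of the level set by
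$\chi(S^{n-i-1})-\chi(S^{i-1})=2(-1)^i$. The required open sets are small
neighborhoods of two spectra $\lambda(a)$, one on each side of $a_\eta$.
\end{proof}

\section{Betti numbers for arrow matrices}\label{secBetti}

Let $\St_m$ be the star with $m$ rays. The matrices of this shape are called
arrow matrices. For a space $Y$, write $\pi(Y;t)$ for its Poincar\'e polynomial.

\begin{thm}\label{thmArrow}
For every simple spectrum, $H_*(M_{\St_m,\lambda};\Zo)$ has no torsion, and
\[
\sum_{m\ge0}\pi(M_{\St_m,\lambda};t)\frac{x^m}{m!}=
\Big(1-(1+t^2)x+(1+t^4)\frac{x^2}{2}
+\sum_{r\ge3}(1+t+t^{2r-1}+t^{2r})\frac{(-x)^r}{r!}\Big)^{-1}.
\]
\end{thm}

\begin{proof}
Write $Q(m)=Q_{\St_m,\lambda}$. Let $a_0$ be the diagonal entry at the center,
$a_1,\ldots,a_m$ those at the leaves, and $w_i$ the squared edge entries. We use
the following facts from \cite{ABarrow}. The possible vectors $(a_1,\ldots,a_m)$
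are those which, after sorting, have one coordinate in each gap
$[\lambda_{j-1},\lambda_j]$. The other entries are subject to the identity
\begin{equation}\label{eqFractions}
\frac{\prod_j(z-\lambda_j)}{\prod_{i\ge1}(z-a_i)}
=z-a_0-\sum_{i=1}^m\frac{w_i}{z-a_i}.
\end{equation}
If the value $a_i$ is not repeated, then $w_i$ is determined, and it vanishes
exactly when $a_i$ is an eigenvalue. If $a_i=a_j$, then only the sum $w_i+w_j>0$
is determined. Finally, $Q(m)$ is homotopy equivalent to the union of the
cubical faces of the $(m-1)$-dimensional permutohedron.

These faces are dual to the cones of the braid arrangement on which no three
coordinates are equal. So $Q(m)$ is homotopy equivalent to the space of points
of $\Ro^m$ with no three equal coordinates. The homology of this space has no
torsion, and the series $G(x,t)=\sum_m\pi(Q(m);t)x^m/m!$ satisfies
\begin{equation}\label{eqNoThree}
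G(x,t)^{-1}=(1+t)e^{-x}-t(1-x+x^2/2),
\end{equation}
see \cite{BW} and \cite[Cor.~10.5]{DT}.

By \eqref{eqSplitting}, we need the compactly supported cohomology of
$U_S=Q(m)\setminus\bigcup_{e\in S}Q_e$ for each $S\subseteq E$. Call a leaf
black if its edge lies in $S$, and white otherwise. Let $Y\subset U_S$ be the
closed subset where some black leaf and some white leaf have equal diagonal
entries. Every nonempty fiber of the map $(a_1,\ldots,a_m)\colon Y\to\Ro^m$ has
a half-open interval as a direct factor. So $H^*_c(Y)=0$ by the Leray spectral
sequence, and $H^*_c(U_S)\cong H^*_c(U_S\setminus Y)$.

On $U_S\setminus Y$, sort the leaves by their diagonal entries and cut the list
into maximal runs of one color. The resulting ordered partition of the leaves is
locally constant. A run $I$ of length $r$ occupies $r$ consecutive gaps; let
$\lambda_I$ be the set of their $r+1$ endpoints. We claim that the part of
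$U_S\setminus Y$ with a given partition is homeomorphic to the product of the
spaces $Q_{\St_r,\lambda_I}$ over the white runs and the spaces
$Q^\circ_{\St_r,\lambda_I}$ over the black runs.

To define the map, keep $a_i$ for $i\in I$, and multiply $w_i$ by
\[
\prod_{j\notin I,\ j\ge1}(a_i-a_j)\Big/
\prod_{\lambda_j\notin\lambda_I}(a_i-\lambda_j).
\]
This number is positive, since the numerator and the denominator have no zero
factors and equally many negative ones. Comparing residues in
\eqref{eqFractions}, we get an arrow matrix with the spectrum $\lambda_I$. The
same formula gives a continuous inverse. Indeed, in $Q^\circ_{\St_r,\lambda_I}$
no $a_i$ equals an extreme point of $\lambda_I$, so the entries of different
runs are distinct at every point of the product.

The manifold $Q^\circ(r)$ is a regular level set in an open subset of a vector
space, so it is orientable, and $H^i_c(Q^\circ(r))\cong H_{r-i}(Q(r))$. All
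these groups are free, and the K\"unneth formula applies. With the shift by
$|S|$ taken into account, a white run contributes the factor $\pi(Q(r);t)$, and
a black run contributes $t^{2r}\pi(Q(r);t^{-1})$. Their exponential generating
series over $r\ge1$ are $u=G(x,t)-1$ and $v=G(t^2x,t^{-1})-1$. The series for
sequences of runs of alternating colors is
\[
\frac{(1+u)(1+v)}{1-uv}=\big(G(x,t)^{-1}+G(t^2x,t^{-1})^{-1}-1\big)^{-1}.
\]
Substituting \eqref{eqNoThree} gives the stated formula.
\end{proof}

\begin{ex}
Table \ref{tableArrow} lists the first values. The row $m=3$ agrees with the
computation in \cite{ABarrow}. The alternating sum in each row equals $(m+1)!$,
the number of fixed points of the torus action.
\end{ex}

\begin{table}[h]
\centering
\begin{tabular}{c||c|c|c|c|c|c|c|c|c|c|c|}
$m$&$\beta_0$&$\beta_1$&$\beta_2$&$\beta_3$&$\beta_4$&$\beta_5$&$\beta_6$
&$\beta_7$&$\beta_8$&$\beta_9$&$\beta_{10}$\\
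\hline\hline
3&1&1&12&0&12&1&1&&&&\\
\hline
4&1&7&32&8&84&8&32&7&1&&\\
\hline
5&1&31&80&110&460&80&460&110&80&31&1\\
\hline
\end{tabular}
\caption{Betti numbers of $M_{\St_m,\lambda}$.}\label{tableArrow}
\end{table}

\end{document}
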